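\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\Hy}{\mathcal W}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title[Zero in the spectrum and the rank]{On zero in the spectrum of the
Laplace-Beltrami operator for $p$-forms for a class of aspherical
manifolds of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed aspherical $n$-manifold with virtually compact special
fundamental group, and let $\rho$ be the largest rank of a free abelian
subgroup. We prove that zero can lie in the spectrum of the
Laplace-Beltrami operator for $p$-forms on the universal covering only if
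$|2p-n|\leq\rho$. The bound is sharp and requires no curvature assumption.
In the other degrees we identify the $L^2$ harmonic forms on a class of
convex cocompact coverings.
\end{abstract}
\maketitle

\section{Introduction}

The degrees $p$ for which zero belongs to the essential spectrum of the
Laplace-Beltrami operator $\Delta^p$ of a complete $n$-manifold are known
mostly when the geometry at infinity is explicit. On hyperbolic space they
are given by $|2p-n|\leq1$ (\cite{Donnelly}). The same holds on conformally
compact manifolds, whose $L^2$ harmonic forms in the other degrees have a
topological description (\cite{Mazzeo}, \cite{MP}). For the expanding
warped ends $y^{2a}dy^2+y^{2b}d\theta^2$, $b<0$, on the ball, Antoci
(\cite{Antoci}) found this range when $a=-1$, and all the degrees, as in
Euclidean space, when $a<-1$. Intermediate ranges occur on symmetric
spaces of noncompact type, where the condition is that $|2p-n|$ should not
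exceed the fundamental rank (\cite{Borel}, \cite{Lott}, \cite{Olbrich}).

Without such a model, a gap at zero has been obtained from strongly
pinched negative curvature (\cite{DX}) or from a K\"ahler form with
bounded primitive (\cite{Gromov}). Negative curvature alone does not
suffice (\cite{Anderson}). For the universal covering of a \emph{closed}
aspherical manifold, the conjecture of Singer (see \cite{Dodziuk})
predicts that $\ker\Delta^p=0$ for $2p\neq n$. Choi (\cite{Choi}) has
recently proved it when the fundamental group virtually embeds in a
right-angled Artin group. This settles whether zero is an eigenvalue
outside the middle degree. It gives no information on the continuous
spectrum, as the torus shows.

In this paper we bound the range of degrees in which zero occurs at all.
Let $M$ be a closed aspherical Riemannian $n$-manifold whose fundamental
group is virtually compact special in the sense of Haglund and Wise
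(\cite{HW}), and let
$$\rho=\max\{\,r\mid \Z^r\hbox{ is a subgroup of }\pi_1(M)\,\}.$$
The class contains the manifolds built from right-angled reflection
groups, and it is closed under products. It also contains every closed
aspherical manifold with cubulated word hyperbolic fundamental group
(\cite{Agol}); see \cite{HW2}, \cite{Giralt}, \cite{LR} for arithmetic
hyperbolic manifolds, Gromov-Thurston manifolds and strict
hyperbolizations.

We replace the universal covering $\tilde M$ by a CAT(0) cube complex and
argue by descending induction on the degree. The statement carried by the
induction is an estimate which is uniform over a family of convex weights,
in the spirit of H\"ormander (\cite{Hormander}); weights of this kind on
cube complexes were used for another purpose in \cite{BGHN}. There are
three steps. First, we show that the reduced $\ell^2$-homology relative to
$s$ widely spaced families of hyperplanes vanishes above the degree
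$(n+s)/2$. Here we use the Tor vanishing theorem of \cite{Choi}, and we
adapt Choi's argument in characteristic two to pairs. Cutting along walls
was earlier combined with division rings in \cite{AOS}.

Second, the weighted estimate in degree $k+1$ yields an extension theorem
for cocycles, analogous to that of Ohsawa and Takegoshi (\cite{OT}). It
turns the reduced vanishing in degree $k$ into unreduced vanishing, even
where the families cross. Third, if the estimate fails in degree $k$, we
obtain an invariant measure on harmonic chains attached to points $\xi$ of
the Roller compactification. At most $\rho$ families of hyperplanes are
needed to cut off any such $\xi$, and this is where the rank enters.
Averaging over the possible cuts shows that the measure is zero. The
averaging combines the mass transport principle (\cite{BLPS}) with the
idea behind the amenability of boundary actions (\cite{BCGNW}).

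Our results are the following. For every Riemannian metric on $M$,
$$0\notin\sigma(\Delta^p_{\tilde M})\qquad\hbox{if}\quad|2p-n|>\rho$$
(Theorem \ref{main}). For every $1\leq\rho\leq n$ with $n-\rho$ even there
are examples in which zero occurs in all the remaining degrees. The
hyperbolic and the Euclidean ranges are the extreme cases $\rho=1$ and
$\rho=n$.

Next, let $M_H=H\backslash\tilde M$, where $H$ is convex cocompact and
contains every subgroup $\Z^2$ which it meets nontrivially. The second
condition holds if $H$ is malnormal, and it is empty if $\rho=1$. Then
$0\notin\sigma_{\rm ess}(\Delta^p_{M_H})$ for $|2p-n|>\rho$, and for
oriented $M$ the space of $L^2$ harmonic forms is
$$\mathcal H^p(M_H)\simeq\begin{cases}H^p_c(M_H)&\hbox{if }2p<n-\rho,\\
H^p(M_H)&\hbox{if }2p>n+\rho\end{cases}$$
(Theorem \ref{hodge}). For $\rho=1$ this is the description of
\cite{Mazzeo} and \cite{MP}, with no asymptotic model for the ends and no
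pinching.

The proof gives no numerical value for the gap. We do not know whether the
same bound holds for every closed manifold of nonpositive curvature; that
would imply the Singer conjecture for negatively curved manifolds of even
dimension.

Section 2 fixes the notation, and section 3 describes the decomposition
along hyperplanes. The reduced homology is treated in section 4 and the
weighted estimates in section 5. Section 6 returns to differential forms.

\section{Preliminary facts and notations}

Throughout, $M$ is a closed connected aspherical Riemannian $n$-manifold.
We assume that a subgroup $G$ of finite index in $\pi_1(M)$ acts freely
and cocompactly on a CAT(0) cube complex $\X$ with special quotient. For
cube complexes we refer to \cite{HW}.

Let $\Hy$ be the set of hyperplanes, and $\Hy(x,y)$ the set of those which
separate $x$ from $y$. The distance between vertices is
$d(x,y)=|\Hy(x,y)|$. The carrier $N(h)$ is the union of the cubes crossed
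by $h$. Carriers and half-spaces are convex subcomplexes. So is the cubical
neighbourhood of a convex subcomplex, that is, the union of the cubes
meeting it. Convex subcomplexes are contractible, and finitely many of
them which meet pairwise have a common vertex (the Helly property).

The nearest point projection $\pi$ onto a convex subcomplex $K$ maps cubes
onto cubes. The vertex $\pi x$ lies on a geodesic from $x$ to any given
vertex of $K$, and $\Hy(x,\pi x)=\Hy(x,K)$. Two members of $\Hy(x,K)$
either cross or are nested, whence
\begin{equation}\label{few}
\#\{h\in\Hy(x,K)\mid d(N(h),K)<r\}\leq r\dim\X\qquad(r=1,2,\dots).
\end{equation}
The Roller compactification $\overline\X$ is the closure of the vertex set
in the space of choices of a side for each hyperplane. Any vertex $x$ is
joined to any $\xi\in\overline\X$ by a geodesic segment or ray which
crosses exactly $\Hy(x,\xi)$. We write $h^\xi$ for the half-space chosen
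by $\xi$.

If $G'$ has finite index in $G$, we call the $G'$-orbits of hyperplanes
\emph{colours}. Two colours \emph{cross} if they contain hyperplanes which
cross. After passing to a subgroup of finite index in $G$, specialness
gives the following properties.
\begin{itemize}
\item[(S1)] No colour crosses itself. Let $A$ be the right-angled Artin
group generated by the colours, two of which commute when they cross.
Labelling the edges by their colours identifies $\X$ with a convex
subcomplex of the standard cube complex of $A$, and $G'$ with a subgroup
of $A$ (\cite[Section 4]{HW}).
\item[(S2)] For $h,h'\in\Hy$, the set $\Stab(h)\Stab(h')$ is closed in the
profinite topology of $G$ (\cite[Theorem A.1]{Reyes}; see also \cite{HW},
\cite{Shepherd}).
\end{itemize}

We orient the cubes $G$-invariantly. We write $c\sim c'$ if one of the
cubes $c,c'$ is a face of codimension one of the other. The number of
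cubes meeting a given cube is bounded by a constant $b$.

Let $L$ be a subcomplex, and let $\psi$ be a real function on the cubes
such that $\psi(c)-\psi(c')$ is bounded for $c\sim c'$. We denote by
$\ell^2_*(L;\psi)$ the complex of real chains of the pair $(\X,L)$ with
$$\|u\|_\psi^2=\sum_{c\not\subset L}u(c)^2e^{2\psi(c)}<\infty .$$
Its dual is the complex of cochains vanishing on $L$, with the coboundary
$\delta$ and the norm $\|\cdot\|_{-\psi}$. Homology is unreduced unless
stated otherwise. On the unweighted space we put
$$\partial_\psi=e^\psi\partial e^{-\psi},\qquad
D_\psi=\partial_\psi+\partial_\psi^*,\qquad D=D_0 .$$
We say that $(L,\psi)$ is \emph{$(k,C)$-acyclic} if
$\|u\|\leq C\|D_\psi u\|$ for every $u$ of degree $j\geq k$. By the Hodge
decomposition, this holds if and only if every cocycle $\beta$ of degree
$j\geq k$ equals $\delta\gamma$ with
$\|\gamma\|_{-\psi}\leq C\|\beta\|_{-\psi}$. In that case the homology
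vanishes in degrees $j\geq k$. Moreover, every boundary $y$ of degree $k-1$
equals $\partial u$ with $\|u\|_\psi\leq C\|y\|_\psi$.

We will also use the usual localization inequality. Suppose that, on the
cubes not in $L$, the functions $\eta_\alpha$ satisfy
$\sum\eta_\alpha^2=1$ and
$\sum(\eta_\alpha(c)-\eta_\alpha(c'))^2\leq\eps^2$ for $c\sim c'$.
Commuting $D$ with $\eta_\alpha$ gives
\begin{equation}\label{IMS}
\sum_\alpha|D(\eta_\alpha u)(c)|^2\leq
2|Du(c)|^2+2b\eps^2\sum_{c'\sim c}u(c')^2 .
\end{equation}

\section{Decomposition along hyperplanes}

A normal subgroup $G'$ of finite index in $G$ is \emph{$R$-wide} if it has
the following two properties. Distinct hyperplanes of the same colour have
carriers at distance greater than $R$. Two hyperplanes whose colours cross
either cross, or have carriers at distance greater than $R$.

\begin{lem}\label{wide}
For every $R$ there exists an $R$-wide subgroup.
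\end{lem}

\begin{proof}
Up to the action of $G$, there are finitely many pairs $(h,h')$ of
hyperplanes which are equal or cross. For each pair, the elements $g\in G$
with $d(N(h),gN(h'))\leq R$ form finitely many double cosets
$\Stab(h)g\Stab(h')$. By (S2) there is a normal subgroup $G'$ of finite
index which meets none of them except $\Stab(h)\Stab(h')$. For $g$ in this
last set, $(h,gh')$ is a translate of $(h,h')$. By normality, the
conclusion extends to all the translates of the pairs considered.
\end{proof}

Let $G'$ be $R$-wide, with $R\geq\dim\X$. For a colour $i$, let $N^i$ be
the union of the carriers of that colour. They are disjoint, and no cube
meets two of them. For a set $J$ of colours we put
$$N^J=\bigcup_{i\in J}N^i,\qquad N_J=\bigcap_{i\in J}N^i,\qquad
N_\emptyset=\X .$$
For disjoint $J,J'$, let $C(J;J')$ be the chain complex of the pair
$(N_J,N_J\cap N^{J'})$. For $i\notin J\cup J'$ we have the exact sequence
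\begin{equation}\label{exact}
0\to C(J\cup\{i\};J')\to C(J;J')\to C(J;J'\cup\{i\})\to0,
\end{equation}
both for $\ell^2$-chains and for coefficients in a $G'$-module.

The next Lemma selects the colours along which we will cut. For
$\xi\in\overline\X$, let $\Lambda(\xi)$ be the set of colours which occur
infinitely often in $\Hy(x,\xi)$. It does not depend on the vertex $x$, and
it is a $G'$-invariant Borel function of $\xi$.

\begin{lem}\label{rank}
There is a subset $I(\xi)$ of $\Lambda(\xi)$, depending only on
$\Lambda(\xi)$, such that:
\begin{enumerate}
\item $I(\xi)$ consists of at most $\rho$ pairwise crossing colours;
\item if $x$ is a vertex and $h_i\in\Hy(x,\xi)$ has colour $i$ for each
$i\in I(\xi)$, then all but finitely many members of $\Hy(x,\xi)$ are
contained in one of the half-spaces $h_i^\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Join two colours of $\Lambda(\xi)$ when they do not cross. Let
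$\Lambda_1,\dots,\Lambda_s$ be the components of this graph, and form
$I(\xi)$ by choosing one colour in each component. These colours cross
pairwise.

For $h,h'\in\Hy(x,\xi)$ write $h\prec h'$ if $h'\subset h^\xi$; this
relation is transitive. If a colour $\lambda$ does not cross the colour of
$h$, then all but finitely many $h'\in\Hy(x,\xi)$ of colour $\lambda$
satisfy $h\prec h'$, because the others separate $x$ from $h$. Applying
this along paths in the graphs $\Lambda_j$ proves (2).

It remains to show that $s\leq\rho$. Take a geodesic ray to $\xi$, starting
at a vertex $x_0$, which uses only the colours of $\Lambda(\xi)$. Let
$w_j(a)$ be the word formed by its first $a$ letters with colour in
$\Lambda_j$. Letters from different components commute, and $\X$ is convex
by (S1). Hence any product $w_1(a_1)\cdots w_s(a_s)$, with its factors in
any order, labels a path in $\X$ from $x_0$.

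Each word defines a partial map of the finite vertex set of
$G'\backslash\X$ to itself. So there are $a_j<a_j'$ such that $w_j(a_j)$
and $w_j(a_j')$ define the same map. It follows that each of the elements
$w_j(a_j)^{-1}w_j(a_j')$ labels a loop in $G'\backslash\X$ at the endpoint
of $w_1(a_1)\cdots w_s(a_s)$. These elements are nontrivial, and they lie
in different factors of the direct product
$\langle\Lambda_1\rangle\times\dots\times\langle\Lambda_s\rangle$. They
generate a copy of $\Z^s$ in $G'$.
\end{proof}

\section{The reduced homology}

Let $G'$ have finite index in $G$, and let $V$ be the Hughes-free division
ring of $\F G'$ (\cite{JZ}), regarded as a left $G'$-module. We give
$V\otimes V=V\otimes_{\F}V$ the diagonal action. We need two facts.
\begin{itemize}
\item[(C1)] $H_j(Q;V\otimes V)=0$ for every subgroup $Q$ of $G'$ and every
$j>0$.
\item[(C2)] If a finite complex of free $\Z G'$-modules has no homology in
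degree $k$ with coefficients in $V$, then its reduced $\ell^2$-homology in
degree $k$ vanishes.
\end{itemize}
For a subgroup $Q$ of a right-angled Artin group and its own division ring
$V_Q$, (C1) is \cite[Theorem 3.5, with Lemmas 3.1 and 4.1]{Choi}. Since
$V$ is a vector space over $V_Q$, the $Q$-module $V\otimes V$ is a direct
sum of copies of $V_Q\otimes V_Q$.

As for (C2), the group $G'$ is residually torsion-free nilpotent. Ranks of
matrices over its Hughes-free division rings are therefore limits of Ore
ranks in torsion-free nilpotent quotients (\cite{JZ}). The Ore rank of an
integral matrix cannot increase modulo $2$, because a linear relation can
be made integral and not divisible by $2$. Over $\mathbb Q$ the Hughes-free
rank is the von Neumann rank; see also \cite[Section 4]{Choi}.

The manifold enters the combinatorial argument only through the following
Lemma.

\begin{lem}\label{dom}
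There is $R_0\geq\dim\X$ with the following property. Let $G'$ be
$R_0$-wide and let $J$ be a set of pairwise crossing colours. For an
$\F G'$-module $W$, put $B_*(W)=C_*(\X,N^J)\otimes_{G'}W$. Then there are a
compact polyhedron $M_0\subset G'\backslash\tilde M$ and a chain map
$$r:C^{n-*}(M_0;W)\longrightarrow B_*(W),$$
natural in $W$, which is surjective on homology.
\end{lem}

\begin{proof}
Triangulate $M$. Choose $G$-equivariant cellular maps $f:\X\to\tilde M$,
$f':\tilde M\to\X$, and an equivariant homotopy from $f'f$ to the identity.
Let $U$ be the smallest subcomplex containing $f(N^J)$. There is
$a\geq1$, independent of $G'$ and $J$, such that $f'(U)$ and the tracks of
the points of $N^J$ lie in the $a$-th cubical neighbourhood $N^J_a$ of
$N^J$. Thus the composition
$$(\X,N^J)\to(\tilde M,U)\to(\X,N^J_a)$$
is homotopic to the inclusion.

Put $R_0=2a\dim\X$. By wideness and the Helly property, a family of
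carriers in $N^J$ has a common point exactly when their $a$-th
neighbourhoods do. All the nonempty intersections are convex. Hence
$N^J\subset N^J_a$ is a homotopy equivalence, and the inclusion of pairs
induces a chain homotopy equivalence of free $G'$-complexes. So
$C_*(\X,N^J)$ is a homotopy retract of $C_*(\tilde M,U)$. Take for $M_0$
the complement of an open regular neighbourhood of $G'\backslash U$, and
compose the retraction with Poincar\'e-Lefschetz duality over $\F$.
\end{proof}

\begin{prop}\label{reduced}
With $G'$ and $J$ as in Lemma \ref{dom}, the reduced homology of
$\ell^2_*(N^J;0)$ vanishes in every degree $k$ with $2k>n+|J|$.
\end{prop}

\begin{proof}
By (C2) it suffices to prove that $H_k(B(V))=0$. The components of each
$N_{J'}$, $J'\subset J$, are convex. Hence (C1) and induction with
(\ref{exact}) give
\begin{equation}\label{tor}
H_j(B(V\otimes V))=0\qquad\hbox{for }j>|J| .
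\end{equation}

Let $\tau$ exchange the factors of $V\otimes V$. The map
$v\mapsto v\otimes v$ identifies the module $V$ with
$\ker(1+\tau)/\operatorname{im}(1+\tau)$. Let $\varphi:\ker(1+\tau)\to V$
be the quotient map. We call \emph{tower} a sequence
$t_j\in B_j(V\otimes V)$ such that
$$\partial t_{j+1}+(1+\tau)t_j=0\qquad\hbox{for all }j.$$
For a cocycle $u\in C^{n-q}(M_0;V)$, Steenrod's products (\cite{Steenrod})
satisfy
$$\delta(u\cup_iu)=(1+\tau)(u\cup_{i-1}u),\qquad
(u\cup_{n-q}u)(\sigma)=u(\sigma)\otimes u(\sigma).$$
So $P_j(u)=r(u\cup_{j-2q+n}u)$ is a tower. It vanishes unless
$2q-n\leq j\leq q$, and $\varphi P_q(u)=r(u)$ by naturality of $r$.

Any class in $H_k(B(V))$ is represented by $r(u)$ for some cocycle $u$.
Since $2k-n>|J|$, we can use (\ref{tor}) to solve successively
\begin{equation}\label{solve}
\partial e_{j+1}=P_j(u)+(1+\tau)e_j\qquad\hbox{for all }j,
\end{equation}
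starting from $e_j=0$ for $j\leq2k-n$. Indeed, at each step the right-hand
side is a cycle. Adding a tower to $(e_j)$ preserves (\ref{solve}).

Suppose that the largest index $q$ with $e_q\neq0$ exceeds $k+1$. Then
(\ref{solve}) shows that $(1+\tau)e_q=0$ and that $\varphi e_q$ is a cycle.
Write $\varphi e_q=r(u')+\partial\varphi e'$, with $u'$ a cocycle and
$(1+\tau)e'=0$. Add to $(e_j)$ the tower $P(u')$ and the tower whose only
term is $\partial e'$. Now $\varphi e_q=0$, that is, $e_q=(1+\tau)e''$.
Adding the tower with the two terms $(1+\tau)e''$ and $\partial e''$ makes
$e_q=0$. No term of degree greater than $q$ has been created.

We may therefore assume that $e_j=0$ for $j>k+1$. Then
$(1+\tau)e_{k+1}=0$, and applying $\varphi$ to (\ref{solve}) with $j=k$
gives $r(u)=\partial\varphi e_{k+1}$.
\end{proof}

\section{The weighted estimates}

A \emph{$T$-weight centred at the vertex $o$} is a function
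$$\psi(x)=\sum_{h\in\Hy(o,x)}t(h),\qquad t:\Hy\to[0,T],$$
extended to each cube by averaging over its vertices. We will prove, by
descending induction on $k$, the following statement.
\begin{itemize}
\item[$(E_k)$] For every $T$ there is $C$ such that $(\emptyset,\psi)$ is
$(k,C)$-acyclic for all $T$-weights $\psi$.
\end{itemize}

\subsection{The case of convex subcomplexes}

The estimate passes to convex subcomplexes through the centre, with no
loss in the degree.

\begin{lem}\label{star}
Assume $(E_k)$, with $k\geq1$. For every $T$ and $m$ there is $C$ such that
$(K_1\cup\dots\cup K_m,\psi)$ is $(k,C)$-acyclic whenever the $K_i$ are
convex subcomplexes containing a vertex $o$, and $\psi$ is a $T$-weight
centred at $o$.
\end{lem}

\begin{proof}
The case $m=0$ is $(E_k)$. Assume the Lemma for $m-1$ and every $T$, and
put $L=K_1\cup\dots\cup K_{m-1}$, $K=K_m$. We first show that every cocycle
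$\beta$ of $(K,K\cap L)$ of degree at least $k-1$ extends to a cocycle of
$(\X,L)$ of norm at most $C\|\beta\|_{-\psi}$.

The projection $\pi$ onto $K$ maps $L$ into $K\cap L$. Hence $\pi^*\beta$
is a cocycle of $(\X,L)$ extending $\beta$, possibly of infinite norm. It
is supported on the cubes $c$ which $\pi$ does not collapse. All the
vertices of such a cube have the same distance from $K$, and
$\psi(c)\geq\psi(\pi c)$. At most $b^{\,l+1}$ of these cubes have a given
image and lie at distance $l$ from $K$.

Fix $a$ with $e^{2a}>b$. For an integer $l$, put
$$\theta(x)=a\cdot\#\{h\in\Hy(x,K)\mid d(N(h),K)<l\},\qquad
\psi'=\psi+\theta,$$
and extend $\theta$ to cubes by averaging. Then $\psi'$ is a
$(T+a)$-weight centred at $o$. We have $\theta(x)=a\,d(x,K)$ if
$d(x,K)\leq l$, and $0\leq\theta\leq al\dim\X$ by (\ref{few}).

Let $\beta_1$ be equal to $\pi^*\beta$ on the cubes all of whose vertices
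are within distance $l$ of $K$, and zero elsewhere. Then $\delta\beta_1$
involves only the values of $\beta_1$ at distance exactly $l$, so that
$$\|\delta\beta_1\|_{-\psi'}^2\leq
C'\,b^{\,l}e^{-2al}\|\beta\|^2_{-\psi},$$
where $C'$ depends only on $T$ and $b$. The induction hypothesis, with
$T+a$ in place of $T$, has a constant independent of $l$. We can thus fix
$l$, depending only on $T$ and $m$, so that
$$\delta\beta_1=\delta\gamma,\qquad\gamma_{|L}=0,\qquad
\|\gamma\|_{-\psi'}\leq\tfrac12\|\beta\|_{-\psi}$$
for some $\gamma$. Since $\theta$ is bounded, $\beta_1-\gamma$ is a cocycle
with $\|\beta_1-\gamma\|_{-\psi}\leq C''\|\beta\|_{-\psi}$. Since
$\theta=0$ on $K$, its restriction to $K$ differs from $\beta$ by a cocycle
of norm at most $\frac12\|\beta\|_{-\psi}$. Iterating and summing gives
the extension.

Now let $\beta$ be a cocycle of $(\X,L\cup K)$ of degree at least $k$. By
induction $\beta=\delta\gamma$, where $\gamma$ vanishes on $L$ and has
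controlled norm. The restriction of $\gamma$ to $K$ is a cocycle.
Subtracting its extension from $\gamma$, we get a controlled primitive of
$\beta$ which vanishes on $L\cup K$.
\end{proof}

\subsection{The case of widely spaced hyperplanes}

\begin{lem}\label{strata}
Assume $(E_{k+1})$ and $2k>n+\rho$. There is $R\geq R_0$ such that the
following holds for every $R$-wide $G'$. If $I$ is a set of at most $\rho$
pairwise crossing colours and $J,J'$ are disjoint subsets of $I$, then the
$\ell^2$-complex $C(J;J')$ is exact in all degrees $j\geq k$.
\end{lem}

\begin{proof}
By (\ref{exact}) and induction on $|J|$, it suffices to treat
$J=\emptyset$. By Proposition \ref{reduced}, it then suffices to show that
$(N^{J'},0)$ is $(k+1,C)$-acyclic for some $C$, since this also makes the
space of boundaries of degree $k$ closed.

For $i\in J'$ let $\vartheta_i(c)$ be the function of $d(c,N^i)$ which is
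$0$ up to $R/8$, is $\pi/2$ from $R/4$ on, and is affine in between. For
$h$ of colour $i$, let $\eta_h=\cos\vartheta_i$ within distance $R/4$ of
$N(h)$, and $\eta_h=0$ elsewhere. Consider all the products $\eta$ obtained
by choosing, for each $i\in J'$, either one of these $\eta_h$ or
$\sin\vartheta_i$. They satisfy the hypotheses of (\ref{IMS}) with
$\eps=O(1/R)$.

Let $L_\eta$ be the union of the carriers $N(h)$ such that $\eta_h$ is a
factor of $\eta$. If $\eta\neq0$ and $R$ is large, these carriers are
within distance $R$ of each other. So the hyperplanes cross pairwise, and
the carriers have a common vertex. Near the support of $\eta$ the
subcomplexes $N^{J'}$ and $L_\eta$ coincide. Lemma \ref{star}, with $T=0$,
gives $\|\eta u\|\leq C\|D(\eta u)\|$ in degrees $j\geq k+1$, with $C$
independent of $R$. Summing over $\eta$ and using (\ref{IMS}), we obtain
$$\|u\|^2\leq2C^2\|Du\|^2+2C^2b^2\eps^2\|u\|^2 .$$
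For large $R$ the last term can be absorbed.
\end{proof}

\subsection{The induction}

In this subsection we assume $(E_{k+1})$ and $2k>n+\rho$. We fix $T$, and
we fix $G'$ by Lemmas \ref{wide} and \ref{strata}.

Let $\Omega=\overline\X\times[0,T]^{\Hy}$, a compact metrizable $G$-space.
If $\psi$ is the weight defined by $(o,t)$, the coefficient of
$\partial_\psi$ from a cube to a face is $\pm e^{\pm t(h)/2}$. Here $h$ is
the hyperplane which crosses the cube but not the face, and the sign in the
exponent depends only on the side of $h$ containing $o$. The same formula
defines $\partial_\omega$ and $D_\omega$ for every
$\omega=(\xi,t)\in\Omega$. Their coefficients are equivariant and
continuous in $\omega$.

Fix $\omega$, and write $I=I(\xi)$, $s=|I|$. For $h\in\Hy$ let
$K(h)=h^\xi\cup N(h)$, the cubical neighbourhood of $h^\xi$. Given a cube
$c$ and $i\in I$, the hyperplanes $h$ of colour $i$ with
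$c\not\subset K(h)$ are disjoint and separate $c$ from $\xi$. Since
$i\in\Lambda(\xi)$, they form an infinite sequence
\begin{equation}\label{seq}
h^{(1)}\prec h^{(2)}\prec\cdots .
\end{equation}
If $c\sim c'$, the two sequences differ at most by a first term.

A \emph{cut} is a family $\mathbf h=(h_i)_{i\in I}$, where $h_i$ has colour
$i$. For a cut we put $L=\bigcup_iK(h_i)$. We define $d_i(c)=l$ if
$h_i=h^{(l)}$ in (\ref{seq}), and $d_i(c)=0$ if $c\subset K(h_i)$. Then
$|d_i(c)-d_i(c')|\leq1$ for $c\sim c'$. Moreover, for fixed $c$,
\begin{equation}\label{bij}
\mathbf h\mapsto(d_i(c))_{i\in I}\ \hbox{ is a bijection from }\
\{\mathbf h\mid c\not\subset L\}\ \hbox{ onto }\ \{1,2,\dots\}^I .
\end{equation}
Put $|d|=\sum_id_i$ and
$$\chi(c)=\prod_{i\in I}f\big(\eps(d_i(c)-1)\big),\qquad
f(x)=\max\{0,\min\{x,2-x\}\}.$$
If $I$ is empty there is one cut, with $L=\emptyset$, $|d|=0$ and $\chi=1$.

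\begin{lem}\label{cone}
For every cut and every $\eps>0$, the complex $\ell^2_*(L;-\eps|d|)$ is
exact in degree $k$.
\end{lem}

\begin{proof}
For $i\in I$, let $p_i(c)$ be the carrier of colour $i$ containing $c$, if
there is one. Otherwise let it be the component containing $c$ of the
complement of the hyperplanes of colour $i$. The family $p(c)=(p_i(c))$
determines the sequences (\ref{seq}). Hence it determines $|d(c)|$, and
whether $c\subset L$.

Filter the chains by the number of colours $i\in I$ with $c\subset N^i$.
The graded complex of $\X$ is
$\bigoplus_{J\subset I}C(J;I\setminus J)$. It splits further into
complexes $C_p$, each spanned by the cubes with $p(c)=p$. By Lemma
\ref{strata} and the open mapping theorem, the $\ell^2$-complexes $C_p$
are exact in degree $k$, with a uniform bound on primitives.

The graded complex of $\ell^2_*(L;-\eps|d|)$ is a Hilbert sum of some of
the $C_p$, each with its norm multiplied by a constant. It is therefore
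exact in degree $k$. Since the filtration is finite, the Lemma follows.
\end{proof}

\begin{lem}\label{local}
There are $C$ and $\eps_0>0$, independent of $\omega$ and of the cut, such
that every $k$-chain $z$ on $\X$ with $D_\omega z=0$, of arbitrary growth,
satisfies
\begin{equation}\label{key}
\sum_{c\not\subset L}\chi(c)z(c)^2\leq
C\eps\sum_{c\not\subset L}e^{-2\eps|d(c)|}z(c)^2\qquad(0<\eps<\eps_0).
\end{equation}
\end{lem}

\begin{proof}
Call $Z^2$ the sum on the right. We may assume that it is finite, and that
$L\neq\X$. The cubes not in $L$ lie in the convex subcomplex $U$ which is
the intersection of the half-spaces opposite to the $h_i^\xi$. Fix a vertex
$x\in U$. By Lemma \ref{rank}, only finitely many members of $\Hy(x,\xi)$
cross $U$. Choose a vertex $o$ on a geodesic from $x$ to $\xi$, beyond
these hyperplanes and beyond all the $h_i$. Let $\psi$ be the weight
defined by $(o,t)$. Then $o\in\bigcap_iK(h_i)$, and
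$\partial_\psi=\partial_\omega$ on the chains of $(\X,L)$.

The restriction $y$ of $e^{-\psi}z$ to the cubes not in $L$ is a relative
cycle with $\|y\|_{\psi-\eps|d|}=Z$. Since $\psi\geq0$, Lemma \ref{cone}
shows that $y$ is a boundary in $\ell^2_*(L;-\eps|d|)$.

Replacing $t$ by zero outside larger and larger finite sets of
hyperplanes, we obtain bounded $T$-weights $\psi_l\uparrow\psi$ centred at
$o$. By Lemma \ref{star}, $(L,\psi_l)$ is $(k+1,C_1)$-acyclic, with $C_1$
independent of $l$, $\omega$ and the cut. Subtracting $\eps|d|$ from the
weight changes $D_{\psi_l}$ by $O(\eps)$ in norm. So
$(L,\psi_l-\eps|d|)$ is $(k+1,2C_1)$-acyclic for small $\eps$. Since
$\psi_l$ is bounded, $y$ is a boundary for this weight too, and therefore
$$y=\partial u_l,\qquad\|u_l\|_{\psi_l-\eps|d|}\leq2C_1Z .$$
Let $u$ be a pointwise limit of a subsequence of $(u_l)$, and put
$w=e^\psi u$. Then $z=\partial_\omega w$ outside $L$, and
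$\|e^{-\eps|d|}w\|\leq2C_1Z$ by Fatou's lemma.

Write $a(c,c')$ for the coefficients of $\partial_\omega$. Since
$\partial_\omega^*z=0$,
$$\sum_c\chi(c)z(c)^2=\langle w,\partial_\omega^*(\chi z)\rangle
=\sum_{c\sim c'}a(c,c')\big(\chi(c)-\chi(c')\big)z(c)w(c').$$
In every nonzero term, $c$ and $c'$ are not in $L$, and
$\eps|d|\leq4s$ at both cubes if $\eps\leq1$. This also justifies the
summation by parts. Since $|\chi(c)-\chi(c')|\leq s\eps$, the
Cauchy-Schwarz inequality gives (\ref{key}).
\end{proof}

We can now complete the step.

\begin{prop}\label{step}
If $2k>n+\rho$, then $(E_{k+1})$ implies $(E_k)$.
\end{prop}

\begin{proof}
Otherwise, for some $T$, there are $\omega_m\in\Omega$ and $k$-chains $v_m$
with $\|v_m\|=1$ and $\|D_{\omega_m}v_m\|\to0$. For $k$-cubes $c,c'$
consider the signed measures on $\Omega$
$$\mu^m_{c,c'}=\sum_{g\in G'}v_m(g^{-1}c)\,v_m(g^{-1}c')\,
\delta_{g\omega_m}.$$
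Their total variation is at most $1$. Passing to a subsequence, we may
assume that they converge weakly to measures $\mu_{c,c'}$. The limit kernel
is positive semidefinite, and
\begin{equation}\label{inv}
g_*\mu_{c,c'}=\mu_{gc,gc'}\quad(g\in G'),\qquad
\sum_{c\in\mathcal C_0}\mu_{c,c}(\Omega)=1,
\end{equation}
where $\mathcal C_0$ is a set of representatives of the $k$-cubes modulo
$G'$. For any cube $e$, the measure
$\sum_cD_\omega(e,c)\,\mu^m_{c,c'}(d\omega)$ has total variation at most
$\|D_{\omega_m}v_m\|$. By continuity of the coefficients,
$\sum_cD_\omega(e,c)\,\mu_{c,c'}(d\omega)=0$.

Take densities with respect to a finite measure $\mu$ dominating all the
$\mu_{c,c'}$. For almost every $\omega$ they form a positive semidefinite
kernel. It can be written $\langle z_\omega(c),z_\omega(c')\rangle$, where
$z_\omega$ is a chain with values in a Hilbert space, and
$D_\omega z_\omega=0$. Applying Lemma \ref{local} to each coordinate and
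summing, we see that (\ref{key}) holds with $|z_\omega(c)|^2$ in place of
$z(c)^2$.

By (\ref{inv}) there is a set $I$ of colours such that the invariant Borel
set $B=\{\omega\mid I(\xi)=I\}$ satisfies
$$0<m_B:=\sum_{c\in\mathcal C_0}\mu_{c,c}(B)\leq1 .$$
To $\omega\in B$ and a cut $\mathbf h$ with $L\neq\X$ we associate the
vertex $v(\mathbf h,\omega)$ of $U$ nearest to $o$, in the notation of the
proof of Lemma \ref{local}. It is the only vertex of $U$ which is on the
side of $\xi$ for every hyperplane crossing $U$. Hence $v$ is an
equivariant Borel function.

Let $\mathcal V_0$ be a set of representatives of the vertices modulo $G'$.
Since $G'$ acts freely on vertices and on cubes, (\ref{inv}) gives, for
every invariant Borel function $F(\mathbf h,c,\omega)\geq0$,
$$\int_B\ \sum_{\mathbf h:\,v(\mathbf h,\omega)\in\mathcal V_0}\
\sum_{c\not\subset L}F\,|z_\omega(c)|^2\,d\mu
=\sum_{c\in\mathcal C_0}\int_B\ \sum_{\mathbf h:\,c\not\subset L}
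F\,d\mu_{c,c}.$$
We apply this to the two sides of (\ref{key}). By (\ref{bij}) the result is
$$\Big(\sum_{l\geq1}f(\eps(l-1))\Big)^{s}m_B\leq
C\eps\Big(\sum_{l\geq1}e^{-2\eps l}\Big)^{s}m_B .$$
For small $\eps$ the first sum is at least $1/(2\eps)$, and the second is
at most $1/(2\eps)$. Thus $m_B\leq C\eps\,m_B$ for all small $\eps$, a
contradiction.
\end{proof}

Since $(E_k)$ is empty for $k>\dim\X$, Proposition \ref{step} and Lemma
\ref{star} give the following

\begin{thm}\label{comb}
If $2k>n+\rho$, then $(E_k)$ holds. Moreover, there is $C$ such that
$(L,0)$ is $(k,C)$-acyclic for every convex subcomplex $L$ of $\X$.
\end{thm}

\section{The essential spectrum}

For a subgroup $H$ of $G$, let $M_H=H\backslash\tilde M$. The unreduced
$L^2$ de Rham cohomology $H^*_{(2)}(M_H)$ is isomorphic to the
$\ell^2$-cohomology of the triangulation lifted from $M$ (\cite{Dodziuk2},
\cite{GKS}). An equivariant cellular homotopy equivalence between
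$\tilde M$ and $\X$ identifies the latter with the $\ell^2$-cohomology of
$H\backslash\X$. Both isomorphisms commute with the maps to ordinary
cohomology.

We recall two consequences of the Hodge decomposition. If $H^p_{(2)}$ and
$H^{p+1}_{(2)}$ are finite dimensional, then the corresponding ranges of
$d$ are closed, $0\notin\sigma_{\rm ess}(\Delta^p)$, and
$\mathcal H^p\simeq H^p_{(2)}$. If both vanish, then
$0\notin\sigma(\Delta^p)$.

\subsection{The case of the universal covering}

\begin{thm}\label{main}
Let $M$ be a closed aspherical Riemannian $n$-manifold with virtually
compact special fundamental group, and let $\rho$ be the largest rank of a
free abelian subgroup of $\pi_1(M)$. There is $\lambda>0$ such that
$$\sigma(\Delta^p_{\tilde M})\subset[\lambda,+\infty)\qquad
\hbox{whenever }|2p-n|>\rho .$$
\end{thm}

\begin{proof}
By Theorem \ref{comb} with $\psi=0$, we have $H^p_{(2)}(\tilde M)=0$ for
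$2p>n+\rho$. This proves the assertion in those degrees. The Hodge $*$
operator gives it for $2p<n-\rho$.
\end{proof}

To see that the bound is sharp, let $1\leq\rho\leq n$ with $n-\rho$ even.
Let $M$ be the product of a flat torus of dimension $\rho-1$ and of a closed
arithmetic hyperbolic manifold of simple type of dimension $n-\rho+1$ (a
circle if $\rho=n$). Its fundamental group is virtually compact special
(\cite{HW2}), and the largest rank of a free abelian subgroup is $\rho$. On
the Euclidean factor zero occurs in every degree. On the other factor it
occurs in the two middle degrees (\cite{Donnelly}). Hence
$0\in\sigma(\Delta^p_{\tilde M})$ for all $p$ with $|2p-n|\leq\rho$.

\subsection{The convex cocompact case}

Let $H$ be a subgroup of $G$ such that:
\begin{itemize}
\item[(H1)] $H$ preserves a nonempty convex subcomplex $K$ of $\X$, and
$H\backslash K$ is compact;
\item[(H2)] every subgroup of $G$ isomorphic to $\Z^2$ which meets $H$
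nontrivially is contained in $H$.
\end{itemize}
If $G$ is word hyperbolic, every quasiconvex subgroup satisfies both
conditions (\cite[Proposition 7.2]{HW}). Let $\nu$ be the number of vertices
of $G\backslash\X$.

\begin{lem}\label{free}
$H$ acts freely on the set of hyperplanes $h$ with $d(N(h),K)\geq\nu$.
\end{lem}

\begin{proof}
Suppose that $g\in H\setminus\{1\}$ fixes such an $h$. Choose vertices
$x\in K$, $y\in N(h)$ at minimal distance. Then $\Hy(x,y)$ is the set of
hyperplanes separating $K$ from $N(h)$, so it equals $\Hy(gx,gy)$. A member
of $\Hy(x,gx)$ crosses $K$. It is therefore not in this set, and so it also
separates $y$ from $gy$. Since it crosses both $K$ and $N(h)$, it crosses
every member of $\Hy(x,y)$.

A geodesic from $x$ to $y$ contains two distinct vertices $x'$, $g'x'$ with
$g'\in G$. Use (S1) with $G'=G$ and base point $x$. Then $g'$ is a word in
the colours of $\Hy(x,y)$, and $g$ is a word in the colours of
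$\Hy(x,gx)$. These two sets of colours are disjoint and commute with each
other. So $g$ and $g'$ generate $\Z^2$, and $g'\in H$ by (H2). This is
impossible, because $x'$ and $g'x'$ have different distances from $K$.
\end{proof}

Together with Theorem \ref{comb}, this determines the harmonic forms.

\begin{thm}\label{hodge}
Let $M$ be oriented and as in Theorem \ref{main}, and let $H$ satisfy
{\rm(H1)} and {\rm(H2)}. Then:
\begin{enumerate}
\item if $|2p-n|>\rho$, $0\notin\sigma_{\rm ess}(\Delta^p_{M_H})$;
\item if $2p>n+\rho$, $\mathcal H^p(M_H)\simeq H^p(M_H;\mathbb R)$;
\item if $2p<n-\rho$, $\mathcal H^p(M_H)\simeq H^p_c(M_H;\mathbb R)$.
\end{enumerate}
\end{thm}

\begin{proof}
For a cube $c$, let $S(c)$ be the set of hyperplanes $h$ which separate $c$
from $K$ and satisfy $d(N(h),K)\geq\nu$. By (\ref{few}),
$|S(c)|\geq d(c,K)-\nu\dim\X$. If $c\sim c'$, the sets $S(c)$ and $S(c')$
differ by at most one element. Put $\eta_h(c)=|S(c)|^{-1/2}$ for
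$h\in S(c)$, and $\eta_h(c)=0$ otherwise. Given $\eps>0$, these functions
satisfy the hypotheses of (\ref{IMS}) outside a sufficiently large iterated
cubical neighbourhood $L$ of $K$.

Let $u$ be an $\ell^2$-chain of $(H\backslash\X,H\backslash L)$ of degree
$p$, with $2p>n+\rho$, and let $\tilde u$ be its lift to $\X$. By Lemma
\ref{free}, an $H$-invariant sum over the pairs $(h,c)$ can be taken modulo
$H$ in either variable. Theorem \ref{comb} and (\ref{IMS}) then give
\begin{multline*}
\|u\|^2=\sum_{h\bmod H}\|\eta_h\tilde u\|^2
\leq C^2\sum_{h\bmod H}\|D(\eta_h\tilde u)\|^2\\
\leq2C^2\|Du\|^2+2C^2b^2\eps^2\|u\|^2 .
\end{multline*}
Since $C$ does not depend on $L$, we can choose $\eps$ so that the last
term is absorbed. Hence the $\ell^2$-cohomology of the pair vanishes in all
degrees $p$ with $2p>n+\rho$.

The compact complex $H\backslash L$ is a deformation retract of
$H\backslash\X$. By the exact sequence of the pair,
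$H^p_{(2)}(M_H)\to H^p(M_H;\mathbb R)$ is an isomorphism of finite
dimensional spaces for $2p>n+\rho$. This proves (2), and (1) in these
degrees. The Hodge $*$ operator and Poincar\'e duality give the remaining
assertions.
\end{proof}

\end{document}
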